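\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{On Tverberg Graphs in Arbitrary Dimension:\\ Number of Edges and Hamiltonian Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bereg et al.\ (Journal of Global Optimization, 2023) showed that the disks whose diameters are the edges of a max-sum matching of planar points share a point. A geometric graph with this property, with balls in place of disks, is called a Tverberg graph. We study which Tverberg graphs a set of $n$ points must have when the dimension is unrestricted. First, we prove that the number of edges that can be guaranteed is $\Theta(n^{5/3})$. This determines the order of magnitude in a problem of Polyanskii, and refutes his conjecture that it is quadratic. For large point sets in $\R^d$, the guaranteed fraction of all pairs is $d^{-1/3+o(1)}$, where the known bounds were $1/(d+1)$ and $1/2$. Second, we prove that every finite point set, in every dimension, has a Hamiltonian path that is a Tverberg graph. It is obtained by deleting one edge from a Hamiltonian cycle of maximum total squared length. This answers, up to a single edge, a question of Sober\'on and Tang from 2020.
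\end{abstract}

\section{Introduction}

Let $P$ be a set of $n\ge 2$ points in $\R^d$. For $p,q\in\R^d$, let $D_{pq}$ be the closed ball having the segment $pq$ as a diameter. By Thales' theorem,
\begin{equation}\label{eq:thales}
	o\in D_{pq} \quad\Longleftrightarrow\quad \ip{p-o}{q-o}\le 0 .
\end{equation}
The \emph{balls of $P$} are the $\binom n2$ balls $D_{pq}$ with $p,q\in P$ distinct, counted once for each pair. A graph with vertex set $P$ is a \emph{Tverberg graph}~\cite{ST} if the balls of its edges have a common point.

The first Tverberg graphs to be studied were matchings in the plane: the red-blue matching of maximum total squared length, by Huemer et al.~\cite{Huemer}, and the uncolored matching of maximum total length, by Bereg et al.~\cite{Bereg}. Both proofs reduce the claim to three edges by Helly's theorem. Starting from these results, Sober\'on and Tang~\cite{ST} asked which Tverberg graphs a point set must have. In arbitrary dimension, perfect matchings were found by Pirahmad, Polyanskii, and Vasilevskii~\cite{PPV}, and spanning trees by Barabanshchikova and Polyanskii~\cite{BP2}. Polyanskii's survey~\cite{Survey} singles out two open instances of the question, and we consider both.

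The first concerns the number of edges. Let $m(n,d)$ be the largest $m$ such that every set of $n$ points in $\R^d$ has a Tverberg graph with $m$ edges, and let $m(n)=\min_d m(n,d)$. Projecting a common point onto the affine hull of $P$ shows that $m(n)=m(n,n)$. Ashok, Rajgopal, and Govindarajan~\cite{ARG} proved that, for fixed $d$ and up to lower-order terms,
\[
	\frac{n^2}{2(d+1)} ~\le~ m(n,d) ~\le~ \frac{n^2}{4},
\]
and the lower bound also follows from Tverberg's theorem~\cite{ST}. Polyanskii~\cite[Open Problem~19]{Survey} asked for $m(n)$, and conjectured that it is quadratic in $n$. In Section~\ref{sec:dense}, we disprove the conjecture and find the correct order of magnitude:
\[
	m(n) ~=~ \Theta(n^{5/3}).
\]
More precisely, we prove in Theorems~\ref{theo:upper} and~\ref{theo:lower} that, for all $n\ge2$ and $d\ge1$,
\begin{equation}\label{eq:main}
	\frac{2^{-24}\, n^2}{\min\{n,\,d\log_2(2d)\}^{1/3}} ~\le~ m(n,d) ~\le~ \frac{26\,n^2}{\min\{n,d\}^{1/3}} .
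\end{equation}

The second instance concerns Hamiltonicity. In the plane, Sober\'on and Tang~\cite{ST} found a Tverberg Hamiltonian cycle when $n$ is odd, and a Tverberg Hamiltonian path when $n$ is even. Pirahmad et al.~\cite{PPV} then found a cycle for both parities. These arguments use the circular order around a point, or halving lines, and are specific to the plane. Whether such a cycle exists in $\R^d$ was asked in~\cite{ST}, and again in~\cite[Problem~9.1]{PPV} and~\cite[Open Problem~18]{Survey}. As far as we know, even the existence of a Hamiltonian path was open for $d=3$.

Call a Hamiltonian cycle of $P$ \emph{max-square} if it maximizes the sum of the squared lengths of its edges. In Section~\ref{sec:paths}, we prove that, in every dimension, \emph{all but at most one of the balls of a max-square cycle have a common point} (Theorem~\ref{theo:cycle}). Hence, every finite point set has a Tverberg Hamiltonian path.

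\medskip
\noindent{\bf Remark}.
We do not settle whether a Tverberg Hamiltonian \emph{cycle} always exists. For max-square cycles our result is best possible, since Proposition~\ref{prop:example} shows that the exceptional edge can occur.

\subsection{Related problems}

The motivation of Bereg et al.~\cite{Bereg} was Fingerhut's conjecture on the ellipses defined by a max-sum matching, which has since been proved by Barabanshchikova and Polyanskii~\cite{BP1}. The planar case of the theorem on spanning trees is due to Abu-Affash, Carmi, and Maman~\cite{ACM}. The tree in that theorem is the one of maximum total length, and its degrees are not bounded.

Lower bounds on $m(n,d)$ are also known as first selection lemmas for diametral balls. Selection lemmas for subfamilies of the balls of $P$ go back to Chazelle et al.~\cite{Chazelle} and to Smorodinsky and Sharir~\cite{SS}. For convex hulls, the dimension-free Tverberg and selection theorems of Adiprasito et al.~\cite{ABMT} give a point that is close to many sets. In our results the point belongs to the sets.

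The outline of Section~\ref{sec:paths} is that of Pirahmad et al.~\cite{PPV} for red-blue matchings. One maximizes the total squared length, as in~\cite{Huemer}, chooses the point by convex minimization, and obtains weights on the edges from the optimality condition. For matchings, it then suffices to compare the edges two at a time. In a cycle, one of the two ways of reconnecting two edges creates two shorter cycles, and a different inequality is needed.

\section{On Polyanskii's Conjecture}\label{sec:dense}

We start with the upper bound in~\eqref{eq:main}. We construct vectors whose obtuse pairs form a sparse graph, and for which moving the origin can only create new obtuse pairs at a few vertices. The graph is the polarity graph of a projective $3$-space, a standard pseudorandom graph~\cite{KS}.

\begin{proposition}\label{prop:polarity}
Let $q$ be a prime and $N=q^3+q^2+q+1$. There are points $p_1,\dots,p_N\in\R^N$ such that, for every $o\in\R^N$, at most $5N^2/q$ ordered pairs $(i,j)$, with $i=j$ allowed, satisfy $o\in D_{p_ip_j}$.
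\end{proposition}

\begin{proof}
Number the $N$ one-dimensional subspaces of $\mathbb{F}_q^4$. Let $A_{ij}=1$ if the $i$th and $j$th subspaces are orthogonal for the standard bilinear form, and $A_{ij}=0$ otherwise. Each row of the symmetric matrix $A$ has $q^2+q+1$ ones, and two distinct rows have $q+1$ ones in common. Thus $A^2=q^2I+(q+1)J$, where $J$ is the all-ones matrix. It follows that $A$ has eigenvalue $q^2+q+1$ on the all-ones vector, and eigenvalues $\pm q$ on its orthogonal complement. Since $N=(q+1)(q^2+1)$, every eigenvalue of
\[
	K ~=~ qI-A+\frac{1}{q+1}\,J
\]
is $0$ or $2q$. Let $p_1,\dots,p_N\in\R^N$ have Gram matrix $K$. Then, for every $o$,
\begin{equation}\label{eq:bessel}
	\sum_i\ip{o}{p_i}^2 ~\le~ 2q\,\|o\|^2 .
\end{equation}

There are at most $N(q^2+q+2)$ ordered pairs with $i=j$ or $A_{ij}=1$. Any other pair has $\ip{p_i}{p_j}=1/(q+1)$. If its ball contains $o$, then $o\ne0$ and, by~\eqref{eq:thales},
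\[
	\ip{o}{p_i}+\ip{o}{p_j} ~\ge~ \|o\|^2+\frac1{q+1} ~\ge~ \frac{2\|o\|}{\sqrt{q+1}} .
\]
So one of the two inner products on the left is at least $\|o\|/\sqrt{q+1}$. By~\eqref{eq:bessel}, at most $2q(q+1)$ indices have this property, and they occur in at most $4q(q+1)N$ ordered pairs. The total is at most $N(5q^2+5q+2)\le 5N^2/q$.
\end{proof}

\begin{theorem}\label{theo:upper}
For all $n\ge2$ and $d\ge1$, we have $m(n,d)\le 26\,n^2/\min\{n,d\}^{1/3}$.
\end{theorem}

\begin{proof}
Let $s=\min\{n,d\}$. The bound is trivial if $s<16$. Otherwise, Bertrand's postulate gives a prime $q$ with $\frac12(s/2)^{1/3}<q\le (s/2)^{1/3}$. Then $N\le 2q^3\le s$, and we can place the points of Proposition~\ref{prop:polarity} in a subspace of $\R^d$. The conclusion of the proposition holds for all $o\in\R^d$, by projection onto that subspace. Repeat each point at most $\lceil n/N\rceil\le 2n/N$ times, so as to have $n$ points in total. No point of $\R^d$ belongs to more than
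\[
	\frac12\left(\frac{2n}{N}\right)^2\frac{5N^2}{q} ~=~ \frac{10\,n^2}{q} ~<~ \frac{26\,n^2}{s^{1/3}}
\]
of their balls. Finally, perturb the $n$ points to make them distinct. By compactness, every subfamily of the balls with empty intersection keeps an empty intersection if the perturbation is small enough.
\end{proof}

We turn to the lower bound. Put the origin at a point that minimizes the sum of the distances to the points of $P$, and let $u_x=x/\|x\|$ for $x\in P\setminus\{0\}$. By minimality, the sum of these unit vectors is zero if $0\notin P$, and has norm at most $1$ if $0\in P$. In the latter case, let $u_0$ be the negative of that sum. In both cases,
\begin{equation}\label{eq:median}
	\sum_{x\in P}u_x=0, \qquad\text{and}\qquad \|u_x\|\le1,\quad x=\|x\|\,u_x \quad\text{for all } x\in P.
\end{equation}
In the rest of this section, $z$ is a uniformly random point of $P$.

The idea is as follows. If the origin is in few balls, then for most $y$ the variable $\ip{u_y}{u_z}$ is rarely negative, although its mean is zero. So either its positive values are typically small, or its negative values are large. In both cases, a random displacement of the origin along a signed sum of vectors $u_z$ enters many balls. Such sums are familiar from Maurey's empirical method. The next lemma selects the balls to be entered.

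\begin{lemma}\label{lem:pairs}
Let $n\ge16$ and $0<t\le1$, and suppose that the origin belongs to fewer than $2^{-11}tn^2$ balls of $P$. Then there are a number $r>0$ and at least $n^2/64$ pairs $\{x,y\}$ of distinct points of $P$ with the following property. For some vector $g$, depending on the pair, the random variable $\gamma=\ip{g}{u_z}$ and the number $\mu=\Ex|\gamma|$ satisfy:
\begin{enumerate}
	\item[(i)] $|\gamma|\le2$, $\Ex\gamma=0$, and $\Pr[\gamma<0]\le t/64$;
	\item[(ii)] $\Pr[\gamma\ge1]\ge 1/n$ and $\Ex\gamma^2\ge 1/(8d)$;
	\item[(iii)] $rw\in D_{xy}$ for every $w\in\R^d$ such that $\ip{w}{g}\ge 8\mu+\|w\|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Gamma(x)=\{y\in P\mid \ip{u_x}{u_y}<0\}$, and call $x$ \emph{light} if $|\Gamma(x)|\le tn/128$. If $y\in\Gamma(x)$, then $y\ne x$ and $0\in D_{xy}$. Hence, by the hypothesis, at most $n/8$ points are not light.

Let $M=\Ex\,u_zu_z^{\top}$, and let $M^+$ be its pseudoinverse. Since $\Ex\ip{u_z}{M^+u_z}=\operatorname{rank}M\le d$, at most $n/8$ points $y$ have $\ip{u_y}{M^+u_y}>8d$. Choose $r>0$ such that at least $n/2$ points of $P$ have norm at most $r$, and at least $n/2$ have norm at least $r$. Then, there are at least $n/4$ light points $y$ with
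\[
	\|y\|\ge r \qquad\text{and}\qquad \ip{u_y}{M^+u_y}\le 8d .
\]
For such a $y$, let $\theta$ be the $\lceil n/8\rceil$th largest of the $n$ numbers $\ip{u_x}{u_y}$, $x\in P$. The number of light points $x\ne y$ with
\[
	\|x\|\le r \qquad\text{and}\qquad 0\le\ip{u_x}{u_y}\le\theta
\]
is at least $\frac n2-\frac n8-\frac n8-\frac n{128}-1\ge \frac n8$. This gives at least $n^2/32$ ordered pairs $(x,y)$, hence at least $n^2/64$ unordered ones. Fix one of these ordered pairs, and let
\[
	g ~=~ \frac{x+y}{\|y\|} ~=~ u_y+\frac{\|x\|}{\|y\|}\,u_x .
\]

We have $\|g\|\le2$, and $\gamma<0$ implies $z\in\Gamma(x)\cup\Gamma(y)$. Together with~\eqref{eq:median}, this proves~(i).

Since $\|u_y\|=1$ and $\ip{u_x}{u_y}\ge0$, we have $\ip{g}{u_y}\ge1$, which is the first part of~(ii). The vector $u_y$ is in the range of $M$, so the Cauchy--Schwarz inequality gives the second part:
\[
	1 ~\le~ \ip{g}{u_y}^2 ~\le~ \ip{g}{Mg}\,\ip{u_y}{M^+u_y} ~\le~ 8d\cdot\Ex\gamma^2 .
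\]

With probability at least $\frac18-\frac1{128}\ge\frac1{16}$, we have $\ip{u_y}{u_z}\ge\theta$ and $z\notin\Gamma(x)$, and then $\gamma\ge\theta\ge0$. Since $\Ex\gamma=0$, we get $\mu=2\,\Ex\max\{\gamma,0\}\ge\theta/8$. Using $\|x\|\le r\le\|y\|$, we obtain
\begin{align*}
	\ip{x-rw}{y-rw} &~=~ \|x\|\|y\|\ip{u_x}{u_y}-r\|y\|\ip{w}{g}+r^2\|w\|^2\\
	&~\le~ r\|y\|\left(8\mu-\ip{w}{g}+\|w\|^2\right),
\end{align*}
and~(iii) follows from~\eqref{eq:thales}.
\end{proof}

For an integer $j\ge0$, define the random vector
\[
	V_j ~=~ 2^{-j}\sum_{i=1}^{4^j}\varepsilon_i\,u_{z_i},
\]
where the points $z_i\in P$ and the signs $\varepsilon_i\in\{-1,1\}$ are uniform and independent.

\begin{lemma}\label{lem:sampling}
Let $g\in\R^d$, $\tau>0$, and $f_j=\Pr\left[\,|\ip{g}{u_z}|\ge 2^j\tau\,\right]$. Then,
\[
	\Pr\left[\,\ip{V_j}{g}\ge\tau \text{ and } \|V_j\|^2\le8\,\right] ~\ge~ \frac1{16}\min\{1,4^jf_j\}.
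\]
\end{lemma}

\begin{proof}
With probability $1-(1-f_j)^{4^j}\ge\frac12\min\{1,4^jf_j\}$, some index $i$ has $|\ip{g}{u_{z_i}}|\ge2^j\tau$. Fix a choice of the points for which this happens, and such an $i$. With probability $1/2$ over the signs, the $i$th term contributes at least $\tau$ to $\ip{V_j}{g}$. Independently, the other terms have a nonnegative total contribution with probability at least $1/2$. The mean of $\|V_j\|^2$ over the signs is at most $1$, so $\|V_j\|^2>8$ with probability at most $1/8$. The conditional probability of the event is therefore at least $\frac14-\frac18=\frac18$.
\end{proof}

Different pairs may need different values of $j$, so we choose $j$ at random as well. Let
\[
	\ell=\log_2(2d),\qquad s=\min\{n,d\ell\},\qquad t=\tfrac1{16}\,s^{-1/3},
\]
and let $h\ge0$ be the largest integer with $2^h\le s^{1/3}$. Fix a probability distribution $(\pi_0,\dots,\pi_{h+1})$ such that
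\begin{equation}\label{eq:pi}
	\pi_j\ge\frac{2^{-j}}{6}\quad\text{and}\quad \pi_j\ge\frac1{3(h+2)}\quad\text{for all } j,\qquad\text{and}\qquad \pi_h\ge\frac13 .
\end{equation}
The average of a geometric distribution, the uniform distribution, and the point mass at $h$ has these properties.

\begin{lemma}\label{lem:scales}
Let $\gamma$ be a random variable satisfying conditions (i) and (ii) of Lemma~\ref{lem:pairs}. Let $\mu=\Ex|\gamma|$, $\tau=16\max\{\mu,t^2\}/t$, and $f_j=\Pr[\,|\gamma|\ge2^j\tau\,]$. Then,
\[
	\Phi ~:=~ \sum_{j=0}^{h+1}\pi_j\min\{1,4^jf_j\} ~\ge~ \frac{t}{768}.
\]
\end{lemma}

\begin{proof}
We have $\tau\ge16t=s^{-1/3}$, so $2^{h+2}\tau>2\ge|\gamma|$. Splitting the values $|\gamma|\ge\tau$ into dyadic ranges gives
\begin{equation}\label{eq:dyadic}
	\Ex\left[|\gamma|\,\mathbf{1}_{|\gamma|\ge\tau}\right]\le 2\tau\sum_{j=0}^{h+1}2^jf_j
	\qquad\text{and}\qquad
	\Ex\left[\gamma^2\,\mathbf{1}_{|\gamma|\ge\tau}\right]\le 4\tau^2\sum_{j=0}^{h+1}4^jf_j .
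\end{equation}
We distinguish three cases, one for each inequality in~\eqref{eq:pi}.

Case~{\bf (A)}: $\mu\ge t^2$. Here $\tau=16\mu/t$. The negative part of $\gamma$ has mean $\mu/2$, and the values in $(-\tau,0)$ account for at most $\tau t/64=\mu/4$ of it. By~\eqref{eq:dyadic}, $\sum_j2^jf_j\ge\mu/(8\tau)=t/128$. Since $2^{-j}\ge8t$ for $j\le h+1$,
\[
	\Phi ~\ge~ \frac16\sum_{j=0}^{h+1}\min\{2^{-j},2^jf_j\} ~\ge~ \frac16\min\left\{8t,\frac{t}{128}\right\} ~=~ \frac{t}{768}.
\]

Case~{\bf (B)}: $\mu<t^2$ and $s=n$. Here $\tau=16t$ and $2^h\tau\le1$, so $f_h\ge1/n$. Since $4^h>n^{2/3}/4$, we get $4^hf_h\ge4t$. Thus $\Phi\ge\frac13\min\{1,4t\}\ge t$.

Case~{\bf (C)}: $\mu<t^2$ and $s=d\ell$. Again $\tau=16t$. The values $|\gamma|<\tau$ contribute at most $\tau\mu\le16t^3\le1/(16d)$ to $\Ex\gamma^2$, so the other values contribute at least $1/(16d)$. By~\eqref{eq:dyadic},
\[
	\sum_{j=0}^{h+1}4^jf_j ~\ge~ \frac1{2^{14}\,d\,t^2} ~=~ \frac{t\ell}{4}.
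\]
We have $(t\ell)^3=\ell^2/(2^{12}d)\le1$. Moreover, $\ell\le d$ gives $h\le\log_2d$, so $h+2\le2\ell$. Thus $\Phi\ge\frac1{6\ell}\min\{1,t\ell/4\}=t/24$.
\end{proof}

\begin{theorem}\label{theo:lower}
For every set $P$ of $n\ge2$ points in $\R^d$, some point belongs to at least
\[
	\frac{2^{-24}\,n^2}{\min\{n,\,d\log_2(2d)\}^{1/3}}
\]
balls of $P$.
\end{theorem}

\begin{proof}
The claimed number equals $2^{-20}tn^2$, and it is less than $1$ if $n<16$. So assume that $n\ge16$ and that the origin is not already a suitable point. Then Lemma~\ref{lem:pairs} applies. Choose $j$ with distribution $\pi$, and let $w=tV_j$. The distribution of $w$ depends only on $P$ and $d$.

Take one of the pairs $\{x,y\}$ of Lemma~\ref{lem:pairs}, with its $g$ and $\mu$, and let $\tau$ be as in Lemma~\ref{lem:scales}. If $\ip{V_j}{g}\ge\tau$ and $\|V_j\|^2\le8$, then
\[
	\ip{w}{g} ~\ge~ 16\max\{\mu,t^2\} ~\ge~ 8\mu+\|w\|^2,
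\]
and so $rw\in D_{xy}$. By Lemmas~\ref{lem:sampling} and~\ref{lem:scales}, this has probability at least $t/(16\cdot768)>2^{-14}t$. There are at least $n^2/64$ pairs, so the expected number of balls containing $rw$ is at least $2^{-20}tn^2$.
\end{proof}

Taking $d=n$ in Theorems~\ref{theo:upper} and~\ref{theo:lower}, we obtain the dimension-free answer.

\begin{corollary}
For all $n\ge2$, we have $2^{-24}\,n^{5/3}\le m(n)\le 26\,n^{5/3}$.
\end{corollary}

\section{Hamiltonian paths}\label{sec:paths}

In this section $n\ge3$. For any choice of the origin, every Hamiltonian cycle $\HH$ of $P$ satisfies
\begin{equation}\label{eq:cost}
	\sum_{pq\in\HH}\|p-q\|^2 ~=~ 2\sum_{p\in P}\|p\|^2-2\sum_{pq\in\HH}\ip{p}{q}.
\end{equation}
So a cycle is max-square exactly when it minimizes the sum of the inner products along its edges. We first show that such a cycle need not be a Tverberg graph.

\begin{proposition}\label{prop:example}
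There is a set of six points in $\R^5$ whose unique max-square cycle is not a Tverberg graph.
\end{proposition}

\begin{proof}
Let $c=(4,1,1,1,1,4)^{\top}$ and, for a large $L>0$, let
\[
K=\begin{pmatrix}
* & -L & 13 & -25 & -10 & 1\\
-L & * & 1 & 40 & 60 & -10\\
13 & 1 & * & -L & 40 & -25\\
-25 & 40 & -L & * & 1 & 13\\
-10 & 60 & 40 & 1 & * & -L\\
1 & -10 & -25 & 13 & -L & *
\end{pmatrix},
\]
where the diagonal is determined by $Kc=0$. Writing $\xi_i=c_i\eta_i$, we have
\[
	\xi^{\top}K\xi ~=~ -\sum_{i<j}c_ic_jK_{ij}(\eta_i-\eta_j)^2 ~=~ L\,Q_1(\eta)+Q_0(\eta),
\]
where $Q_1=4(\eta_1-\eta_2)^2+(\eta_3-\eta_4)^2+4(\eta_5-\eta_6)^2$ and $Q_0$ does not depend on $L$. On the subspace where $Q_1$ vanishes,
\[
	Q_0 ~=~ 7(\eta_1-\eta_3)^2+7(\eta_3-\eta_5)^2+4(\eta_1-\eta_5)^2,
\]
which is positive unless $\eta$ is constant. By compactness, for large $L$ the form $LQ_1+Q_0$ is positive on all nonconstant $\eta$. Then $K$ is positive semidefinite, with kernel spanned by $c$. Hence, it is the Gram matrix of six distinct points $p_1,\dots,p_6\in\R^5$ with $\sum_ic_ip_i=0$.

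By~\eqref{eq:cost}, for large $L$ a max-square cycle contains $p_1p_2$, $p_3p_4$, and $p_5p_6$. There are eight such cycles, and the inner products along their other three edges add up as follows:
\[
\begin{array}{cccccccc}
123456 & 213456 & 123465 & 214356 & 124365 & 214365 & 124356 & 213465\\ \hline
3 & 4 & 4 & 5 & 5 & 10 & 81 & 86
\end{array}
\]
So $p_1p_2\cdots p_6$ is the only max-square cycle. For every point $o$,
\[
	4\ip{p_6-o}{p_1-o}+\ip{p_2-o}{p_3-o}+\ip{p_4-o}{p_5-o} ~=~ 6+6\|o\|^2 ~>~ 0,
\]
and therefore $D_{p_6p_1}\cap D_{p_2p_3}\cap D_{p_4p_5}=\emptyset$.
\end{proof}

From now on, $\HH$ is a max-square cycle of $P$. Orient it, and number its edges $1,\dots,n$ in order. Edge $i$ goes from $a_i$ to $b_i$. We treat the $2n$ \emph{ends} $a_1,b_1,\dots,a_n,b_n$ as distinct objects, although $b_i$ and $a_{i+1}$ are the same point of $P$. Fix an arbitrary origin, and let $v_i=\ip{a_i}{b_i}$. For an end $x$ of edge $i$ and an end $y$ of edge $j$, let
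\[
	\delta(x,y) ~=~ \ip{x}{y}-\frac{v_i+v_j}{2}.
\]
In particular, $\delta(a_i,b_i)=0$. For distinct edges $i$ and $j$, let
\[
	T_{ij}=\delta(a_i,a_j)+\delta(b_i,b_j)
	\qquad\text{and}\qquad
	S_{ij}=\delta(a_i,b_j)+\delta(b_i,a_j).
\]
For distinct edges $k,i,j$ that occur in this cyclic order, let
\[
	U_k(i,j) ~=~ U_k(j,i) ~=~ \delta(a_k,a_i)+\delta(a_k,b_i)+\delta(b_k,a_j)+\delta(b_k,b_j).
\]

The plan is to evaluate one weighted sum of the numbers $\delta(x,y)$ in two ways. The maximality of $\HH$ will show that the sum is nonnegative. On the other hand, the sum will be negative if a suitably chosen origin misses two balls of $\HH$. Maximality enters only through the next lemma, whose proof uses exchanges of two, three, and four edges, as in local search for the traveling salesman problem~\cite{LK}.

\begin{lemma}\label{lem:exchanges}
The following inequalities hold, where different letters denote different edges:
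\begin{enumerate}
	\item[(i)] $T_{ij}\ge0$;
	\item[(ii)] $S_{ik}+S_{jl}\ge0$, if $i,j,k,l$ occur in this cyclic order;
	\item[(iii)] $U_k(i,j)+T_{ij}\ge0$;
	\item[(iv)] $U_k(i,j)+U_i(k,j)\ge0$;
	\item[(v)] $U_k(i,j)+U_l(i,j)\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Delete from $\HH$ the edges that appear in the inequality, and renumber them $1,2,\dots$ in cyclic order. What remains is a collection of paths, some of which may be single points. Write $[x\,y]$ for the path with ends $x$ and $y$, traversed from $x$ to $y$. A cyclic list of all these paths describes a Hamiltonian cycle, whose new edges join the last end of each path to the first end of the next. Each end of a deleted edge is used exactly once. Hence, the sum of $\delta$ over the new edges is the change in the total inner product, and it is nonnegative by~\eqref{eq:cost}.

In each row below, the expression is the sum of $\delta$ over the new edges of the listed cycles:
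\[
\begin{array}{l|ll}
T_{12} & [b_2\,a_1][a_2\,b_1] & \\[2pt]
S_{13}+S_{24} & [b_4\,a_1][b_3\,a_4][b_2\,a_3][b_1\,a_2] & \\[2pt]
U_1(2,3)+T_{23} & [b_3\,a_1][a_2\,b_1][a_3\,b_2], & [b_3\,a_1][b_2\,a_3][a_2\,b_1]\\[2pt]
U_1(2,3)+U_2(3,1)-T_{12} & [b_3\,a_1][b_2\,a_3][a_2\,b_1], & [b_3\,a_1][b_2\,a_3][b_1\,a_2]\\[2pt]
U_1(2,3)+U_4(2,3) & [b_4\,a_1][a_2\,b_1][b_3\,a_4][b_2\,a_3], & [b_4\,a_1][b_2\,a_3][b_1\,a_2][a_4\,b_3]\\[2pt]
U_1(2,4)+U_3(4,2) & [b_4\,a_1][a_2\,b_1][a_4\,b_3][b_2\,a_3], & [b_4\,a_1][b_2\,a_3][a_4\,b_3][a_2\,b_1]
\end{array}
\]
The first three rows give (i), (ii), and (iii). The fourth row and~(i) give~(iv), because (iv) is symmetric in $k$ and $i$, and any two of three edges are cyclically consecutive. The last two rows give~(v), according to whether $k$ and $l$ lie on the same path of $\HH$ between $i$ and $j$, or on different ones.
\end{proof}

We now define the weighted sum. Let $\lambda_1,\dots,\lambda_n\ge0$ have sum $\Lambda>0$, and put $\lambda_x=\lambda_i$ for both ends $x$ of edge $i$. Divide a circle of length $\Lambda$ into consecutive arcs of lengths $\lambda_1,\dots,\lambda_n$, and place $a_i$ at the beginning and $b_i$ at the end of the $i$th arc. Two ends $x$ and $y$ split the circle into arcs of lengths $s$ and $\Lambda-s$, and we set
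\[
	R(x,y) ~=~ s\,(\Lambda-s).
\]
Up to the factor $\Lambda$, this is the effective resistance between $x$ and $y$ on the circle. Note that $R(x,x)=0$. Define
\[
	Q ~=~ \frac12\sum_{x,y}\lambda_x\lambda_y\,R(x,y)\,\delta(x,y),
\]
where $x$ and $y$ range over all $2n$ ends.

\begin{lemma}\label{lem:kernel}
If $\sum_i\lambda_i(a_i+b_i)=0$, then
\[
	Q ~\le~ -C\sum_i\lambda_iv_i, \qquad\text{where}\quad C=\frac13\Big(\Lambda^3-\sum_i\lambda_i^3\Big).
\]
\end{lemma}

\begin{proof}
Let $f(s)=s(\Lambda-s)$. For every interval $[s,s+\lambda]$, we have
\[
	\lambda\big(f(s)+f(s+\lambda)\big) ~=~ 2\int_s^{s+\lambda}f-\frac{\lambda^3}{3}.
\]
Measure arc length from an end $x$, and add this identity over the $n$ arcs. Since $\int_0^\Lambda f=\Lambda^3/6$, we get $\sum_y\lambda_yR(x,y)=C$, whatever the end $x$ is. Consequently,
\begin{equation}\label{eq:Qsplit}
	Q ~=~ \frac12\sum_{x,y}\lambda_x\lambda_yR(x,y)\ip{x}{y}-C\sum_i\lambda_iv_i .
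\end{equation}
Let $\varphi_x\in[0,2\pi)$ be the angular position of $x$ on the circle. The Fourier series of $f$ reads
\[
	R(x,y) ~=~ \frac{\Lambda^2}{6}-\frac{\Lambda^2}{\pi^2}\sum_{k\ge1}\frac{\cos k(\varphi_x-\varphi_y)}{k^2}.
\]
So the double sum in~\eqref{eq:Qsplit} equals
\[
	\frac{\Lambda^2}{6}\Big\|\sum_x\lambda_x\,x\Big\|^2
	-\frac{\Lambda^2}{\pi^2}\sum_{k\ge1}\frac1{k^2}\left(\Big\|\sum_x\lambda_x\cos(k\varphi_x)\,x\Big\|^2+\Big\|\sum_x\lambda_x\sin(k\varphi_x)\,x\Big\|^2\right).
\]
The first term vanishes by hypothesis, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:expansion}
For distinct edges $i$ and $j$, let $G_{ij}=\sum_{k\notin\{i,j\}}\lambda_k^2\,U_k(i,j)$. Then,
\begin{equation}\label{eq:expansion}
	Q ~=~ \sum_{i<j<k<l}\lambda_i\lambda_j\lambda_k\lambda_l\,(S_{ik}+T_{ik}+S_{jl}+T_{jl})
	~+~\sum_{i<j}\lambda_i^2\lambda_j^2\,T_{ij}
	~+~\sum_{i<j}\lambda_i\lambda_j\,G_{ij}.
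\end{equation}
\end{lemma}

\begin{proof}
Ends of the same edge contribute nothing to $Q$. Fix two edges $i\ne j$. Let $A$ be the total weight of the other edges met when going forward from $i$ to $j$, and let $B=\Lambda-A-\lambda_i-\lambda_j$. Then,
\begin{align*}
	R(a_i,a_j)&=(A+\lambda_i)(B+\lambda_j), & R(a_i,b_j)&=(A+\lambda_i+\lambda_j)\,B,\\
	R(b_i,b_j)&=(A+\lambda_j)(B+\lambda_i), & R(b_i,a_j)&=A\,(B+\lambda_i+\lambda_j).
\end{align*}
Hence, the pairs formed by an end of $i$ and an end of $j$ contribute to $Q$ the amount
\begin{align*}
	&\lambda_i\lambda_j\,AB\,(S_{ij}+T_{ij})~+~\lambda_i^2\lambda_j^2\,T_{ij}\\
	&\quad+~\lambda_i^2\lambda_j\Big(B\big(\delta(a_i,a_j)+\delta(a_i,b_j)\big)+A\big(\delta(b_i,a_j)+\delta(b_i,b_j)\big)\Big)\\
	&\quad+~\lambda_j^2\lambda_i\Big(A\big(\delta(a_j,a_i)+\delta(a_j,b_i)\big)+B\big(\delta(b_j,a_i)+\delta(b_j,b_i)\big)\Big).
\end{align*}
The product $AB$ is the sum of $\lambda_k\lambda_l$ over the pairs of edges $\{k,l\}$ that separate $i$ from $j$ in $\HH$. Thus, the first line is the contribution of the same pairs of ends to the first two sums of~\eqref{eq:expansion}. In the last sum of~\eqref{eq:expansion}, these pairs occur only in the terms $\lambda_i^2\lambda_j\lambda_kU_i(j,k)$ and $\lambda_j^2\lambda_i\lambda_kU_j(i,k)$. In $U_i(j,k)$, both ends of $j$ are paired with $a_i$ if $k$ is counted in $B$, and with $b_i$ if $k$ is counted in $A$. Summing over $k$ gives the second line, and the third line is obtained symmetrically.
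\end{proof}

Individual terms $U_k(i,j)$ may be negative. The next lemma shows that they are compensated whenever the largest weight occurs twice.

\begin{lemma}\label{lem:nonnegative}
Suppose that $0\le\lambda_i\le1$ for all $i$, and that $\lambda_\alpha=\lambda_\beta=1$ for two distinct edges $\alpha$ and $\beta$. Then $Q\ge0$.
\end{lemma}

\begin{proof}
We use the following observation. Consider finitely many real numbers, any two of which have a nonnegative sum. Give them nonnegative weights that are all zero, or whose maximum is attained at least twice. Then the weighted sum is nonnegative. Indeed, at most one of the numbers is negative, and if its weight is positive, then it is compensated by another number of at least the same weight.

By Lemma~\ref{lem:exchanges}(i) and (ii), every term of the first two sums of~\eqref{eq:expansion} is nonnegative. Therefore,
\begin{equation}\label{eq:rest}
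	Q ~\ge~ (T_{\alpha\beta}+G_{\alpha\beta})~+\sum_{j\notin\{\alpha,\beta\}}\lambda_j\,(G_{\alpha j}+G_{\beta j})~+\sum_{\substack{i<j\\ i,j\notin\{\alpha,\beta\}}}\lambda_i\lambda_j\,G_{ij}.
\end{equation}
We show that each of the three kinds of terms is nonnegative.

First, let $\nu=\max_{k\notin\{\alpha,\beta\}}\lambda_k^2\le1$. By Lemma~\ref{lem:exchanges}(iii) and (v), the observation applies to $T_{\alpha\beta}$ with weight $\nu$, together with the numbers $U_k(\alpha,\beta)$ with weights $\lambda_k^2$. Hence $T_{\alpha\beta}+G_{\alpha\beta}\ge(1-\nu)\,T_{\alpha\beta}\ge0$.

Second, fix $j\notin\{\alpha,\beta\}$, and now let $\nu=\max_{k\notin\{\alpha,\beta,j\}}\lambda_k^2$, with $\nu=0$ if $n=3$. By Lemma~\ref{lem:exchanges}(v), the observation applies to the sum $G_{\alpha j}$ once the weight of $U_\beta(\alpha,j)$ is lowered from $1$ to $\nu$. Thus $G_{\alpha j}\ge(1-\nu)\,U_\beta(\alpha,j)$, and the same holds with $\alpha$ and $\beta$ interchanged. By Lemma~\ref{lem:exchanges}(iv),
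\[
	G_{\alpha j}+G_{\beta j} ~\ge~ (1-\nu)\big(U_\beta(\alpha,j)+U_\alpha(\beta,j)\big) ~\ge~ 0 .
\]

Third, if $i,j\notin\{\alpha,\beta\}$, then the largest weight in $G_{ij}$ is attained at both $k=\alpha$ and $k=\beta$. So $G_{ij}\ge0$, by Lemma~\ref{lem:exchanges}(v) and the observation.
\end{proof}

It remains to choose the origin so that Lemmas~\ref{lem:kernel} and~\ref{lem:nonnegative} both apply. In~\cite{PPV}, the origin minimizes the largest violation of~\eqref{eq:thales}. We minimize the sum of the violations, because this gives the same weight to all edges whose balls miss the origin.

\begin{theorem}\label{theo:cycle}
Let $P$ be a set of $n\ge3$ points in $\R^d$, and let $\HH$ be any max-square cycle of $P$. Then some point belongs to the balls of at least $n-1$ edges of $\HH$.
\end{theorem}

\begin{proof}
The function
\[
	F(o) ~=~ \sum_{i=1}^n\max\{0,\ip{a_i-o}{b_i-o}\}
\]
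is convex and tends to infinity with $\|o\|$, so it attains its minimum. Put the origin at a minimizer. There, the function $o\mapsto\ip{a_i-o}{b_i-o}$ has value $v_i$ and gradient $-(a_i+b_i)$. Since $0$ is a subgradient of $F$ at the origin, the rules for the subdifferential of a sum and of a maximum give weights $\lambda_i\in[0,1]$ such that
\[
	\sum_i\lambda_i(a_i+b_i)=0,\qquad \lambda_i=1 \text{ if } v_i>0,\qquad \lambda_i=0 \text{ if } v_i<0 .
\]
Suppose that $v_\alpha>0$ and $v_\beta>0$ for two distinct edges $\alpha$ and $\beta$. Then $\lambda_\alpha=\lambda_\beta=1$, and Lemma~\ref{lem:nonnegative} gives $Q\ge0$. On the other hand, $\sum_i\lambda_iv_i\ge v_\alpha+v_\beta>0$, and the constant $C$ of Lemma~\ref{lem:kernel} is positive because two weights are positive. That lemma gives $Q<0$, a contradiction. Hence $v_i\le0$ for all but at most one edge $i$, and the theorem follows from~\eqref{eq:thales}.
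\end{proof}

The proof applies without change to any Hamiltonian cycle whose total squared length cannot be increased by replacing at most four edges. Deleting the exceptional edge, or any edge if there is no exceptional one, gives the announced result. The case $n=2$ is trivial.

\begin{corollary}
For every $d\ge1$, every finite set of at least two points in $\R^d$ has a Hamiltonian path that is a Tverberg graph.
\end{corollary}

\end{document}
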